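\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\H{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cR{{\mathcal R}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{On the Structure of Iwasawa Modules over Function Fields}
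\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a global function field of characteristic $p$. We show that the
Stickelberger elements of $k$ are principal minors of a single matrix subject
to local conditions, and that every such matrix presents the $p$-completed class
group of every abelian pro-$p$ extension of $k$, whatever its ramification.
We also prove a converse to the main conjecture: it characterizes the
Galois module to which it applies, up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Kueh, Lai and Tan (\cite{klt}) proved that the Stickelberger element of a
finitely ramified $\Z_p^d$-extension in characteristic $p$ determines the
characteristic ideal of its Iwasawa module of class groups. We prove that the
Stickelberger elements of the base field determine the module itself, up to
isomorphism, and that no condition on the ramification is needed. Besides their
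theorem we use a density theorem of Kronecker type, which shows that the relevant
presentation matrix is generic, and the rigidity of the generic determinant,
which goes back to Bruns (\cite{bv}).

Let $k$ be a global function field with constant field $\F_q$ of characteristic
$p$. For a finite extension $F/k$ let $\Pic_F$ be the divisor class group and let
$\Cl_{F,p}$ be the $p$-part of its subgroup of degree zero. For an infinite
extension $K/k$ let $\Cl_{K,p}$ be the projective limit of the $\Cl_{F,p}$,
$F\subset K$, under the norm maps. For a profinite group $G$ put
$\Lambda_G=\Z_p[[G]]$, with augmentation $\epsilon$ and augmentation ideal $I_G$.
If $G$ is a Galois group, then $G_v$ and $G_v^0$ denote a decomposition group and
its inertia subgroup at a place $v$, and $[v]\in G_v/G_v^0$ denotes the
\emph{inverse} of the arithmetic Frobenius. This is the normalization in Tate's
annihilation theorem (\cite{ta}, Chap.~V), on which \cite{klt} rests.

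The letter $S$ always denotes a non-empty finite set of places of $k$. If $K/k$
is a finite abelian extension with group $G$, unramified outside $S$, let
$\theta_{K/k,S}$ be the value at $u=1$ of the rational function
$$\prod_{v\notin S}(1-[v]u^{\deg v})^{-1}.$$
It lies in $\Lambda_G$, and it differs from the Stickelberger element
$\theta_{K/k,S,T}$ of Gross (\cite{gr}) by the unit
$\prod_{v\in T}(1-[v]q^{\deg v})$. For infinite $K/k$ we take the projective
limit. Let $k^S$ be the maximal abelian pro-$p$ extension of $k$ unramified outside
$S$, and put $\H_{k,S}=\Gal(k^S/k)$ and $\theta_{k,S}=\theta_{k^S/k,S}$. The group
$\H=\varprojlim_S\H_{k,S}$ belongs to the maximal abelian pro-$p$ extension of $k$.

Let $J_v$ be the kernel of $\Lambda_{\H}\to\Lambda_{\H/\H_v}$. As $[v]$ has
infinite order, $1-[v]$ is not a zero divisor in $\Lambda_{\H/\H_v^0}$. So the
image $\bar x$ of an element $x\in J_v$ in this ring can be written uniquely as
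$$\bar x=(1-[v])\cdot\partial_vx .$$
We use the same notation for $\H_{k,S}$. Fix a finite set $\Sigma$ of at least
three places which generates $\Pic_k\otimes\Z_p$, and fix $v_0\in\Sigma$.

\begin{definition}\label{d:st}
A Stickelberger matrix is a matrix $A=(a_{vw})$ over $\Lambda_{\H}$, where $v$
runs through all places of $k$ and $w$ through all places other than $v_0$,
such that:
\begin{enumerate}
\item[(a)] $a_{vw}\in J_v$, and $\partial_va_{vw}$ is the Kronecker symbol
$\delta_{vw}$ if $v\notin\Sigma$;
\item[(b)] $\sum_va_{vw}=0$ for every $w$;
\item[(c)] for every finite $S\supseteq\Sigma$, the image of
$\det(a_{vw})_{v,w\in S\setminus\{v_0\}}$ in $\Lambda_{\H_{k,S}}$ is $\theta_{k,S}$.
\end{enumerate}
\end{definition}

The sum in (b) converges because of (a). For a finite quotient $G$ of $\H$ put
\begin{align*}
W_v(G)&=\{(x,y)\in\Lambda_G\times\Lambda_{G/G_v^0}\;\mid\;\bar x=(1-[v])y\},\\
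Z(G)&=\Big\{(x_v,y_v)_v\in\bigoplus_vW_v(G)\;\Big|\;\sum_vx_v=0,\;\;
\sum_v\deg(v)\,\epsilon(y_v)=0\Big\}.
\end{align*}
Each column of $A$ gives an element $(a_{vw},\partial_va_{vw})_v$ of $Z(G)$.
To check the last equation, project (b) to the constant $\Z_p$-extension, where
$[v]=\gamma^{\deg v}$ for a generator $\gamma$, and divide by $1-\gamma$. We define
$$C_A(G)=Z(G)\big/\big(\text{the $\Lambda_G$-span of the columns of $A$}\big).$$
For an infinite quotient $G$ of $\H$ we let $C_A(G)$ be the projective limit over
the finite quotients of $G$.

\begin{main}
Let $k$ be a global function field of characteristic $p$.
\begin{enumerate}
\item Stickelberger matrices exist.
\item Let $A$ be any Stickelberger matrix. For all abelian pro-$p$ extensions
$K/k$ there are isomorphisms of $\Lambda_{\Gal(K/k)}$-modules
$$\Cl_{K,p}\simeq C_A(\Gal(K/k)),$$
compatible with the norm maps. In particular this holds for every
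$\Z_p^d$-extension of $k$, even if infinitely many places ramify in it.
\end{enumerate}
\end{main}

If we also use the Stickelberger elements of the finite extensions of $k$, then
the local conditions become unnecessary and the Galois group can be arbitrary.
Call a Galois extension $\Omega/k$ \emph{$S$-closed} if it is unramified outside
$S$ and $\Omega$ has no cyclic extension of degree $p$ unramified outside $S$.
The maximal extension and the maximal pro-$p$ extension unramified outside $S$ are
examples. Write $S(F)$ for the set of places of a field $F$ above $S$, and put
$\cG=\Gal(\Omega/k)$ and
$$\nabla=\ker\big(\Z_p[[S(\Omega)]]\longrightarrow\Z_p\big),$$
where each place is sent to $1$. For a compact $\Lambda_{\cG}$-module $M$ and
a field $k\subset K\subset\Omega$, let $M_K$ be the module of
$\Gal(\Omega/K)$-coinvariants. If $K/k$ is finite, the torsion subgroup of
$\nabla_K$ is $\Cl_{K,S,p}$, the $p$-part of the class group of the ring of
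$S(K)$-integers; see (\ref{e:nabla}). We write $\Fitt_i$ for the $i$th Fitting ideal.

\begin{theorem}\label{t:conv}
Let $\Omega/k$ be $S$-closed and let $M$ be any compact $\Lambda_{\cG}$-module.
Then $M\simeq\nabla$ if and only if, for every finite extension $F/k$ in $\Omega$
and every $\Z_p$-extension $F_\infty/F$ in $\Omega$, the
$\Lambda_{\Gal(F_\infty/F)}$-module $M_{F_\infty}$ is finitely generated and
\begin{equation}\label{e:mc}
\Fitt_0(M_{F_\infty})=(\theta_{F_\infty/F,S(F)}).
\end{equation}
In that case, for every finite Galois extension $K/k$ in $\Omega$, the torsion
subgroup of $M_K$ is isomorphic to $\Cl_{K,S,p}$ as a Galois module.
\end{theorem}

\noindent
{\bf Remarks}: \quad
The point of the Main Theorem is the word ``any''. Definition \ref{d:st} involves
only the class field theory of $k$ and the values of its abelian $L$-functions at
$s=0$, and every solution of these equations gives the true module. Thus one
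obtains its elementary divisors, its annihilator and its pseudo-null part. When
infinitely many places ramify, $\Cl_{K,p}$ need not be a finitely generated torsion
module (\cite{gk}), so the usual main conjecture has no meaning. The conditions
(a)--(c) imitate the regulator matrix of Gross, whose determinant gives the leading
term of $\theta_{k,S}$ (\cite{gr,tn}). We have no closed formula for the entries of
$A$, but Corollary \ref{c:fitt} gives one for the higher Fitting ideals of
$\nabla_K$. In Theorem \ref{t:conv} the ideals (\ref{e:mc}) cannot be replaced by
the $p$-adic absolute values of the $L$-values (Section \ref{subs:sharp}).

For other proofs and forms of the main conjecture see Crew \cite{cr} and Burns
\cite{bu}. It was extended to $\Z_p^\infty$-extensions in \cite{bbl}. It was refined
to equalities of initial Fitting ideals by Greither and Popescu \cite{gp}, by
Angl\`es, Bandini, Bars and Longhi \cite{abbl} and by Bley and Popescu \cite{bp};
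the ``only if'' part of Theorem \ref{t:conv} is a statement of this known kind.
The non-commutative versions (see \cite{wi}) compute a class in a relative
$K$-group. All of these assume finite ramification, and they compute an invariant
of the module rather than its isomorphism class. The idea that Stickelberger
elements of auxiliary extensions carry finer information is due to Kurihara
(\cite{ku1,ku2}), who obtained higher Fitting ideals for CM fields in this way; see
also \cite{bks}, and \cite{py} for the present state of that question. The modules
$\nabla_K$ and $W_v(G)$ are modelled on those of Ritter and Weiss (\cite{rw}).

The paper is arranged as follows. In Section \ref{s:gen} we show that
$\theta_{k,S}$ is the determinant of a generic matrix which presents $\nabla_{k^S}$.
In Section \ref{s:det} we prove two rigidity properties of such a determinant.
The Main Theorem is proved in Section \ref{s:main} and Theorem \ref{t:conv} in
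Section \ref{s:conv}. Throughout, $f\sim g$ means that $f$ and $g$ differ by a
unit, and $\Hom$ refers to continuous maps.

\section{The class groups and the generic matrix}\label{s:gen}

In this section $S$ is arbitrary and $H=\H_{k,S}$. Our goal is Theorem
\ref{t:generic}. When $\Cl_{k,S,p}=0$, its genericity statement is the counterpart
of the independence of norm residue symbols of $S$-units proved in \cite{klt},
Section 2.5. To treat all $S$ we use Artin--Schreier theory instead.

\subsection{A density theorem}

Let $\O$ be the ring of $S$-integers of $k$, and put $\A_S=\prod_{v\in S}k_v$ and
$Q=\A_S/\O$. Then $Q$ is a compact $\O$-module on which $x\mapsto x^p$ and
$\wp(x)=x^p-x$ are well defined. Let $Q_0$ and $Q_1$ be the kernel and the cokernel
of $\wp:Q\to Q$.

\begin{lemma}\label{l:kron}
The $\F_p$-spaces $Q_0$ and $Q_1$ have the same finite dimension, and every linear
map $Q_0\to Q_1$ has the form $y\mapsto hy$ with $h\in\O$.
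\end{lemma}

\begin{proof}
The product $B$ of the maximal ideals at the places of $S$ embeds in $Q$ as an open
subgroup, and $\wp$ is bijective on $B$. So $Q_0$ and $Q_1$ are the kernel and the
cokernel of an endomorphism of the finite group $Q/B$. This gives the first
assertion.

Fix a non-trivial $\F_p$-valued character $e$ of the adele class group $\A_k/k$.
The pairing $e(xy)$ makes $\A_S$ self-dual. By strong approximation
$Q=\A_k/(k+\prod_{v\notin S}\O_v)$, so every character of $Q$ is $x\mapsto e(ax)$
with $a\in k$. Let $y_1,\dots,y_n\in\A_S$ represent a basis of $Q_0$, and suppose
that the map $\O\to Q_1^n$, $h\mapsto(hy_i)_i$, is not onto. Then there are
$a_i\in k$, not all zero, with $e(h\sum a_iy_i)=0$ for all $h\in\O$. Thus
$x\mapsto e(x\sum a_iy_i)$ is a character of $Q$, and so $\sum a_iy_i\in k$.

Among the non-trivial relations $\sum a_iy_i=0$ in the $k$-space $\A_S/k$, take a
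shortest one, with one coefficient equal to $1$. Since $y_i^p=y_i$ in $\A_S/k$, we
also have $\sum(a_i^p-a_i)y_i=0$, and hence all $a_i\in\F_p$. The element
$x=\sum a_iy_i$ of $k$ then satisfies $x^p-x\in\O$, so $x\in\O$. This contradicts
the independence of the $y_i$ in $Q_0$.
\end{proof}

\subsection{Decomposition groups}

The group $H$ is torsion free (\cite{ki,tn}; see \cite{klt}, Section 2.5). We write
it additively when this is convenient.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item For $v\in S$ the image of $H_v^0$ in $H/pH$ is infinite.
\item The map $\bigoplus_{v\in S}H_v/pH_v\to H/pH$ has finite kernel. It becomes
injective if any one summand is omitted.
\item If $|S|\geq2$ and $v\in S$, then $H/H_v$ is torsion free, and $k^S$ contains a
$\Z_p$-extension of $k$ in which $v$ is the only place of $S$ that splits
completely.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom(H,\F_p)=\O/\wp\O$ and $\Hom(H_v,\F_p)\subset k_v/\wp k_v$. The map
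$\O/\wp\O\to\bigoplus_{v\in S}k_v/\wp k_v$ has the finite cokernel $Q_1$. If one
place is omitted it is onto, by strong approximation, because $\wp k_v$ is open.
Duality gives (2). We also get (1), since $k_v/\wp k_v$ is infinite and contains
only $p$ unramified characters.

If $|S|\geq2$, then (2) shows that $H_v\cap pH=pH_v$, so $H/H_v$ is torsion free.
By (1) and (2), no $H_u$ with $u\in S\setminus\{v\}$ is contained in $H_v$. A
$\Q_p$-space is not a finite union of proper subspaces, so some homomorphism
$H/H_v\to\Z_p$ is non-zero on all these $H_u$.
\end{proof}

\subsection{The module $\nabla$}\label{subs:nabla}

Let $\Omega/k$ be $S$-closed, let $F/k$ be finite in $\Omega$, and put
$\cH=\Gal(\Omega/F)$. By Shapiro's lemma, the $\cH$-homology sequence of
$0\to\nabla\to\Z_p[[S(\Omega)]]\to\Z_p\to0$ ends with
$$\bigoplus_{w\in S(F)}H_1(\cH_w,\Z_p)\to H_1(\cH,\Z_p)\to\nabla_F\to
\Z_p[S(F)]\to\Z_p\to0 .$$
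Here $H_1(\cH,\Z_p)=\H_{F,S}$; in such symbols we abbreviate $S(F)$ to $S$. Class
field theory therefore gives the exact sequence
\begin{equation}\label{e:nabla}
0\longrightarrow\Cl_{F,S,p}\longrightarrow\nabla_F\longrightarrow\Z_p[S(F)]
\longrightarrow\Z_p\longrightarrow0 .
\end{equation}
It is compatible with norms and passes to the limit for infinite extensions. For
the maximal pro-$p$ extension $\Omega'$ of $F$ unramified outside $S$ the limit of
the first terms vanishes, so $\nabla_{\Omega'}$ is the module $\nabla$ attached to
$\Omega'/F$. In particular $\nabla_{F^S}$ does not depend on $\Omega$.

\begin{lemma}\label{l:compare}
Let $L/k$ be a $\Z_p^d$-extension in $k^S$ with group $\Gamma$. If a prime $\fp$ of
$\Lambda_\Gamma$ contains none of the ideals
$\ker(\Lambda_\Gamma\to\Lambda_{\Gamma/\Gamma_v})$, $v\in S$, then
$(\Cl_{L,p})_\fp\simeq(\nabla_L)_\fp$. If all these $\Gamma_v$ have rank at least
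two, this applies to every prime of height one.
\end{lemma}

\begin{proof}
For a finite layer $F$ the kernel of $\Cl_{F,p}\to\Cl_{F,S,p}$ is a subquotient of
$\Z_p[S(F)]$, and $\Gamma$ acts trivially on the cokernel. By (\ref{e:nabla}), the
kernel and the cokernel of $\Cl_{L,p}\to\nabla_L$ are killed by a power of the
product of the given ideals. The height of the ideal at $v$ is the rank of $\Gamma_v$.
\end{proof}

\subsection{The presentation of $\nabla$}

We shall quote the main conjecture only in the following case.

\begin{theorem}[\cite{klt}, Main Theorem; also the appendix to \cite{bu}]\label{t:klt}
If $L/k$ is a finitely ramified $\Z_p^d$-extension, then $\Cl_{L,p}$ is a finitely
generated torsion $\Lambda_{\Gal(L/k)}$-module. If the set of ramified places is
exactly $S$, its characteristic ideal is $(\theta_{L/k,S})$.
\end{theorem}

For the next definition let $H$ be any torsion-free abelian pro-$p$ group. It is a
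product of copies of $\Z_p$, so $\Lambda_H=\varprojlim\Lambda_\Gamma$, where $\Gamma$
runs through the quotients of $H$ of the form $\Z_p^c$. Thus $\Lambda_H$ is a local
domain; let $\fm$ be its maximal ideal. Let $\ell:\Lambda_H\to H$ be the continuous
$\Z_p$-linear extension of the identity of $H$. It satisfies
\begin{equation}\label{e:ell}
\ell(xy)=\epsilon(x)\ell(y)+\epsilon(y)\ell(x).
\end{equation}

\begin{definition}
A square matrix $X=(x_{ij})$ over $\Lambda_H$ is generic if its entries lie in $\fm$
and the elements $\ell(x_{ij})$ are linearly independent in $H/pH$.
\end{definition}

A generic matrix stays generic over every sufficiently large quotient
$\Gamma\simeq\Z_p^c$. For such $\Gamma$ the ring $\Lambda_\Gamma$ is a power series
ring over $\Z_p$ in the $x_{ij}$ and some further variables. So $\det X$ is a prime
element of $\Lambda_\Gamma$, unless $X$ is the empty matrix.

\begin{theorem}\label{t:generic}
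Let $\Omega$ be the maximal pro-$p$ extension of $k$ unramified outside $S$, and put
$n=\dim_{\F_p}\nabla_k/p\nabla_k$. A minimal presentation of the
$\Lambda_{\cG}$-module $\nabla$ has $n$ generators and $n$ relations. The image $X$
of its matrix over $\Lambda_H$, $H=\H_{k,S}$, is generic, and
$$\nabla_{k^S}\simeq\coker X,\qquad\det X\sim\theta_{k,S}.$$
\end{theorem}

\begin{proof}
Put $N=\Hom(\nabla,\F_p)$. This is the space of locally constant functions
$S(\Omega)\to\F_p$ modulo constants. Since $\nabla$ has no $p$-torsion, we have
$\Ext^i_{\Lambda_{\cG}}(\nabla,V)=H^i(\cG,N\otimes V)$ for finite $\F_p[\cG]$-modules
$V$, compatibly with connecting maps. The minimal numbers of generators and of
relations are therefore the dimensions of $H^0(\cG,N)$ and $H^1(\cG,N)$.

Let $\O_\Omega$ be the integral closure of $\O$ in $\Omega$ and put
$Q_\Omega=(\Omega\otimes_k\A_S)/\O_\Omega$. The kernel of $\wp$ on
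$\Omega\otimes_k\A_S$ consists of the locally constant functions
$S(\Omega)\to\F_p$, and $\wp\O_\Omega=\O_\Omega$. So we have an exact sequence
$$0\longrightarrow N\longrightarrow Q_\Omega\stackrel{\wp}{\longrightarrow}
\wp Q_\Omega\longrightarrow0 .$$
Each finite Galois layer is unramified over $\O$, and so contains an $S$-integer of
trace $1$. Hence $\O_\Omega$ and $Q_\Omega$ have no higher $\cG$-cohomology, and
$Q_\Omega^{\cG}=Q$. It follows that $H^0(\cG,N)=Q_0$, and that there is an injection
$H^1(\cG,N)\to Q_1$ which sends the cocycle $g\mapsto gz-z$, for $z\in Q_\Omega$ with
$\wp z\in Q$, to $\wp z$.

For $h\in\O$ choose $\alpha\in\O_\Omega$ with $\wp\alpha=h$, and let
$\psi(g)=g\alpha-\alpha$ be the associated character of $H$. For $y\in Q_0$ we have
$\psi(g)y=g(\alpha y)-\alpha y$ and $\wp(\alpha y)=hy$. Thus the cup product with
$\psi$ is the map $y\mapsto hy$. By Lemma \ref{l:kron} we conclude that
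$H^1(\cG,N)=Q_1$ has dimension $n$, and that every linear map
$H^0(\cG,N)\to H^1(\cG,N)$ is the cup product with some $\psi$.

Now let $g\in\cG$ act on $V=\F_p[t]/(t^2)$ by $1+\psi(g)t$. The cup product with
$\psi$ is the connecting map of $0\to\F_p\to V\to\F_p\to0$. An element $x\in\fm$
acts on $V$ by $\psi(\ell(x))t$. So, computed from the minimal presentation, the
connecting map has the matrix $(\psi(\ell(x_{ij})))$, up to sign. Every $n\times n$
matrix over $\F_p$ arises in this way, which means that $X$ is generic.

Finally let $\Gamma=\Gal(L/k)\simeq\Z_p^c$ be a large quotient of $H$. By Lemma
\ref{l:local}(1) every $\Gamma_v^0$, $v\in S$, has rank at least two. The
characteristic ideal of $\nabla_L$ is generated by the image of $\det X$, so Lemma
\ref{l:compare} and Theorem \ref{t:klt} give $\det X\sim\theta_{k,S}$ in
$\Lambda_\Gamma$. The units involved are unique, hence compatible as $\Gamma$
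varies, and they define a unit of $\Lambda_H$.
\end{proof}

\subsection{Higher Fitting ideals}

For $\psi\in\Hom(H,\Z_p)$ let $D_\psi$ be the continuous derivation of $\Lambda_H$
with $D_\psi(h)=\psi(h)h$ for $h\in H$. Let $\Theta_i\subset\Lambda_H$ be the ideal
generated by all $D_{\psi_1}\cdots D_{\psi_j}\theta_{k,S}$ with $0\leq j\leq i$.
The following analogue of Kurihara's theorem will not be used later.

\begin{corollary}\label{c:fitt}
For every extension $K/k$ in $k^S$ and every $i\geq0$, the ideal $\Fitt_i(\nabla_K)$
is the image of $\Theta_i$ in $\Lambda_{\Gal(K/k)}$. If $L$ and $\fp$ are as in Lemma
\ref{l:compare}, $\fp$ has height one, and $e_i$ is the valuation at $\fp$ of the
image of $\Theta_i$, then
$$(\Cl_{L,p})_\fp\simeq\bigoplus_{i\geq1}(\Lambda_\Gamma/\fp^{e_{i-1}-e_i})_\fp .$$
\end{corollary}

\begin{proof}
By base change it is enough to show that $\Theta_i$ is the ideal of minors of $X$ of
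size $n-i$, for $i\leq n$. It is contained in that ideal by the Leibniz rule.
Conversely, $\epsilon(D_\psi x)=\psi(\ell(x))$ and $X$ is generic. So there are $n^2$
homomorphisms $\psi_a$ for which the square matrix $(D_{\psi_a}x_{jl})_{a,(j,l)}$ is
invertible. Suitable $\Lambda_H$-combinations of the $D_{\psi_a}$ then act on the
entries of $X$ as the partial derivatives $\partial/\partial x_{jl}$. They map each
$\Theta_m$ into $\Theta_{m+1}$, and up to sign every minor of size $n-i$ is obtained
by applying $i$ of them to $\det X$.
\end{proof}

\section{The generic determinant}\label{s:det}

We show first that a generic matrix can almost be recovered from its determinant,
and then that divisibility by $\theta_{k,S}$ can be tested on $\Z_p$-extensions.

\subsection{Matrices with the same determinant}

Over a polynomial ring the next lemma is the classification, due to Bruns, of the
rank one maximal Cohen--Macaulay modules on the generic determinant
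(see \cite{bv,bl}). We need it over $\Lambda_H$, so we include a proof.

\begin{lemma}\label{l:bruns}
Let $H$ be a torsion-free abelian pro-$p$ group, let $X$ be a generic matrix of size
$n\geq2$ over $\Lambda=\Lambda_H$, and put $R=\Lambda/(\det X)$.
\begin{enumerate}
\item We have $\Hom_R(\coker X,R)\simeq\coker X^t$. The endomorphism ring of each of
$\coker X$ and $\coker X^t$ is $R$.
\item Let $Y$ be a square matrix of size $m$ with entries in $\fm$ and
$\det Y\sim\det X$. Then either $m=1$, or $m=n$ and $Y$ equals $PXP'$ or $PX^tP'$
with $P,P'\in GL_n(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\Hom_R(\coker X,R)$ is the kernel of $X^t$ on $R^n$. Since $\det X$ is
not a zero divisor, the adjugate of $X^t$ maps $\coker X^t$ isomorphically onto it.

For the rest we may assume that $H\simeq\Z_p^c$. Indeed, an endomorphism is then
given over each large quotient $\Gamma$ by a unique scalar, and these scalars are
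compatible. In (2) the solutions $(P,P')$ of either type over the $\Lambda_\Gamma$
form a projective system of non-empty compact sets.

The locus where $X$ has corank at least $j$ has codimension $j^2$ in $\Spec\Lambda$
(\cite{bv}, Chap.~2). The hypersurface $\Spec R$ is regular where the corank is one,
because some partial derivative of $\det X$ is a unit there. So $R$ is a normal
domain. Let $V\subset\PP^{n-1}_\Lambda$ be defined by the $n$ equations
$\sum_i\xi_ix_{ij}=0$. Its closed fibre is $\PP=\PP^{n-1}_{\F_p}$, and at each closed
point the equations are part of a regular system of parameters. Hence $V$ is regular
and connected. The map $V\to\Spec R$ is an isomorphism over the locus of corank one.
The locus of corank $j\geq2$ has codimension $j^2-1$ in $\Spec R$ and the fibres over
it have dimension $j-1$, so its preimage has codimension at least $j^2-j\geq2$.
Therefore taking global sections identifies $\Pic V$ with the group of classes of
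rank one reflexive $R$-modules.

We claim that $\O_V(1)$ generates $\Pic V$. The conormal bundle of $\PP$ in $V$ is
the quotient of a trivial bundle by a subbundle $\O_\PP(-1)^n$. Each of its symmetric
powers has a Koszul resolution whose $i$th term is a sum of copies of $\O_\PP(-i)$.
As $H^{i+1}(\PP,\O_\PP(-i))=0$ for all $i\geq0$, these symmetric powers have no
$H^1$. So a trivialization over $\PP$ of a line bundle on $V$ extends successively to
all infinitesimal neighbourhoods of $\PP$, and then to $V$ by the theorem on formal
functions. This proves the claim.

For $j\geq1$ the Koszul resolution of $\O_V(j)$ on $\PP^{n-1}_\Lambda$ has the terms
$\O(j-i)^{\binom ni}$, $0\leq i\leq n$, and they have no higher cohomology. Their
global sections form a minimal free resolution of $H^0(V,\O_V(j))$ over $\Lambda$, of
length $\min(j,n)$. For $j=1$ the module is $\coker X$. So $\coker X$ generates the
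divisor class group of $R$, and for $j\geq2$ its $j$th reflexive power has projective
dimension at least two. The same is true of its inverse $\coker X^t$. A rank one
reflexive module over a normal domain has only scalar endomorphisms, so (1) follows.

The module $\coker Y$ has projective dimension one over $\Lambda$. It is thus a
maximal Cohen--Macaulay $R$-module, hence reflexive, and its rank is one because
$\det Y\sim\det X$. So it is isomorphic to $R$, $\coker X$ or $\coker X^t$.
Now (2) follows from the uniqueness of minimal resolutions.
\end{proof}

\subsection{Restriction to $\Z_p$-extensions}

\begin{lemma}\label{l:lines}
Put $H=\H_{k,S}$, $\theta=\theta_{k,S}$ and $r=|S|-1$.
\begin{enumerate}
\item We have $\theta\in I_H^r$, and there is a quotient $\Gamma\simeq\Z_p$ of $H$
for which the image of $\theta$ is not in $I_\Gamma^{r+1}$.
\item Let $r\geq1$ and $f\in\Lambda_H$. If the image of $\theta$ divides that of $f$
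in $\Lambda_\Gamma$ for every quotient $\Gamma\simeq\Z_p$, then $\theta$ divides $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be as in Theorem \ref{t:generic}. The matrix $\epsilon(X)$ presents
$\nabla_k$, which has rank $r$ by (\ref{e:nabla}). After row and column operations
over $\Z_p$ we may assume that $\epsilon(X)$ is diagonal and that exactly its first
$r$ diagonal entries vanish. This shows that $\theta\in I_H^r$.

Pass to a large quotient $\Delta\simeq\Z_p^c$ with basis $\sigma_1,\dots,\sigma_c$; it
suffices to prove the remaining statements there. Putting $\sigma_i=\exp(z_i)$
identifies the completion of the localization of $\Lambda_\Delta$ at $I_\Delta$ with
$\Q_p[[z_1,\dots,z_c]]$. The lowest homogeneous term $D$ of $\theta$ is a non-zero
constant times the determinant of an $r\times r$ matrix of independent linear forms.
A primitive vector $a\in\Z_p^c$ gives a quotient $\Gamma\simeq\Z_p$, and the
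projection to $\Lambda_\Gamma=\Z_p[[\exp(s)-1]]$ is the substitution $z=as$. Any $a$
with $D(a)\neq0$ proves (1).

In (2) we have $f(as)=\theta(as)u_a(s)$, where the coefficient of $s^j$ in $u_a$ lies
in $\frac1{j!}\Z_p$. Let $g\in\Q_p[z]$ be a polynomial such that $h=f-\theta g\neq0$,
and let $h_m$ be the lowest homogeneous term of $h$, of degree $m$. Then
$h(as)=\theta(as)(u_a(s)-g(as))$. If $D(a)h_m(a)\neq0$, it follows that $m\geq r$ and
that $h_m(a)/D(a)$ is the coefficient of $s^{m-r}$ in $u_a(s)-g(as)$. This coefficient
is bounded independently of $a$. Such $a$ are dense among the primitive vectors, so
$h_m$ vanishes at all zeros of $D$ in $\Q_p^c$. These zeros are Zariski dense in the
hypersurface $D=0$, because the singular matrices are parametrized by the products of
an $r\times(r-1)$ and an $(r-1)\times r$ matrix. As $D$ is irreducible, it divides
$h_m$, and adding $h_m/D$ to $g$ raises the order of $h$.

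Repeating this step, we see that $\theta$ divides $f$ in $\Q_p[[z]]$. By faithful
flatness it does so in the localization at $I_\Delta$. Since $\theta$ is a prime
element lying in $I_\Delta$, it divides $f$ in $\Lambda_\Delta$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

We first fix a finite set $S\supseteq\Sigma$ and put $H=\H_{k,S}$,
$\Lambda=\Lambda_H$ and $r=|S|-1\geq2$. Consider matrices $A=(a_{vw})$ over $\Lambda$
with $v\in S$ and $w\in S\setminus\{v_0\}$, and write $A_*$ for the square matrix
obtained by deleting the row $v_0$. We call $A$ an \emph{$S$-matrix} if
$a_{vw}\in J_v$, every column has sum zero, and $\det A_*\sim\theta_{k,S}$. For a
finite quotient $G$ of $H$ let $Z_S(G)$ be the part of $Z(G)$ supported on $S$, and
let $C_A(G)$ be its quotient by the span of the columns. We construct one $S$-matrix
which computes the class groups, compare every other $S$-matrix with it, and then let
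$S$ grow.

\subsection{The arithmetic matrix}

\begin{lemma}\label{l:arith}
There is an $S$-matrix $A$ with the following properties.
\begin{enumerate}
\item $A_*$ is generic.
\item For the finite extensions $K/k$ in $k^S$ there are isomorphisms of Galois
modules $C_A(\Gal(K/k))\simeq\Cl_{K,p}$, compatible with norms.
\item $\partial_va_{vw}=\delta_{vw}$ for $v\in S\setminus\Sigma$, and
$\det A_*=\theta_{k,S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ and $\cG$ be as in Theorem \ref{t:generic}, and let $\cJ_v$ be the kernel
of $\Lambda_{\cG}\to\Z_p[[\cG/\cG_v]]$. Since $\Cl_{k,S,p}=0$, the groups $\cG_v$,
$v\in S$, generate the pro-$p$ group $\cG$. So summation gives an exact sequence
\begin{equation}\label{e:rel}
0\longrightarrow\cR\longrightarrow\bigoplus_{v\in S}\cJ_v\longrightarrow I_{\cG}
\longrightarrow0 .
\end{equation}
By the snake lemma, $\nabla$ is the quotient by $\cR$ of the module of vectors of sum
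zero in $\Lambda_{\cG}^S$. That module is free of rank $r$, and
$\nabla_k\simeq\Z_p^r$ by (\ref{e:nabla}). By Theorem \ref{t:generic}, $\cR$ has $r$
generators, and their images are the columns of an $S$-matrix $A$ satisfying (1).

Let $K$ be as in (2), and put $G=\Gal(K/k)$ and $\cH=\Gal(\Omega/K)$. Taking
$\cH$-homology in the sequences which define $\cJ_v$ and $I_{\cG}$, we get exact
sequences
$$0\to\bigoplus_{u\mid v}\cH_u^{ab}\to(\cJ_v)_K\to\Lambda_G,\qquad
0\to\cH^{ab}\to(I_{\cG})_K\to\Lambda_G,$$
where $u$ runs through the places of $K$ above $v$. The first maps are
$G$-equivariant and send $h\in\cH\cap\cG_v$, respectively $h\in\cH$, to $h-1$. By
(\ref{e:rel}), $\cH^{ab}$ is the quotient of
$\ker(\bigoplus_v(\cJ_v)_K\to\Lambda_G)$ by the image of $\cR$.

Consider $\pi_v:(\cJ_v)_K\to W_v(G)$, $x\mapsto(x,\partial_vx)$. Both modules have the
same image in $\Lambda_G$, namely the kernel of $\Lambda_G\to\Lambda_{G/G_v}$. The
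kernel of $W_v(G)\to\Lambda_G$ is free over $\Z_p[G/G_v]$ on $(0,\nu)$, where $\nu$ is
the sum of the $f$ elements of $G_v/G_v^0$. If $h\in\cH\cap\cG_v$ maps to $[v]^{fm}$
in $\cG_v/\cG_v^0\simeq\Z_p$, then $\pi_v(h-1)=(0,-m\nu)$, and every $m\in\Z_p$
occurs. So $\pi_v$ is onto, and its kernel is the sum of the inertia subgroups of the
$\cH_u^{ab}$. The quotient of $\cH^{ab}$ by its inertia subgroups is
$\Pic_K\otimes\Z_p$. Hence
\begin{equation}\label{e:pic}
\Pic_K\otimes\Z_p\simeq\ker\Big(\bigoplus_{v\in S}W_v(G)\to\Lambda_G\Big)\Big/
(\text{the columns of }A).
\end{equation}
This is compatible with norms, which correspond to the inclusions between the groups
$\cH$. For $K=k$ the family $(0,y_v)_v$ corresponds to the divisor $\sum y_v\cdot v$.
A class of $K$ has degree zero exactly when its norm to $k$ has, so (2) follows.

Since $\Sigma$ generates $\Pic_k\otimes\Z_p$, the case $K=k$ of (\ref{e:pic}) shows
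that the rows $(\epsilon(\partial_va_{vw}))_w$, $v\in S\setminus\Sigma$, define a
surjection $\Z_p^r\to\Z_p^{S\setminus\Sigma}$. Lifting the $\partial_va_{vw}$ to
$\Lambda$, we get a surjection $\Lambda^r\to\Lambda^{S\setminus\Sigma}$, and an
invertible column operation turns it into the coordinate projection. We then multiply
one column $w\in\Sigma\setminus\{v_0\}$ by a unit to adjust the determinant. This
achieves (3) and preserves (1) and (2).
\end{proof}

\subsection{The comparison of two matrices}

\begin{lemma}\label{l:unique}
Let $A$ be as in Lemma \ref{l:arith} and let $A'$ be any $S$-matrix. For the finite
quotients $G$ of $H$ there are isomorphisms $C_A(G)\simeq C_{A'}(G)$, compatible with
the projections.
\end{lemma}

\begin{proof}
Let $v\neq v'$ be places in $S$. Deleting the row $v'$ of $A$ gives a generic matrix,
since it differs from $A_*$ by a factor in $GL_r(\Z)$. We have $\ell(a_{uw})\in H_u$.
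By Lemma \ref{l:local}(2), the $\ell(a_{uw})$ with $u\neq v,v'$ remain independent in
$H/(H_v+pH)$. Let $B$ be the $(r-1)\times r$ matrix formed by the rows $u\neq v,v'$,
taken over $\Lambda/J_v$. This ring is a domain by Lemma \ref{l:local}(3). We note two
consequences.
\begin{enumerate}
\item[(i)] $B\xi\neq0$ for every vector $\xi$ with a unit entry. This follows by
applying $\ell$ and using (\ref{e:ell}).
\item[(ii)] The rows of $B$ are linearly independent, because its maximal square
submatrices are generic.
\end{enumerate}

By Lemma \ref{l:bruns}, $A'_*$ equals $PA_*P'$ or $PA_*^tP'$. In the second case take
$v'=v_0$, and let $\xi^t$ be the row $v$ of $P$. The row $v$ of $A'_*$ vanishes modulo
$J_v$, so $A_*\xi\equiv0$ modulo $J_v$, contrary to (i). Therefore $A'=PAP'$, where we
now regard $P$ as an automorphism of $E=\{x\in\Lambda^S\mid\sum x_u=0\}$.

For each $v\in S$ choose $v'\neq v$. The coordinates $x_u$, $u\neq v'$, are a basis of
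the dual of $E$, so we can write
$$(Px)_v=c_vx_v+\sum_{u\neq v,v'}d_{vu}x_u\qquad(x\in E).$$
If $x$ is a column of $A$, then $x_v$ and $(Px)_v$ lie in $J_v$. By (ii), all $d_{vu}$
lie in $J_v$. Hence $P$ acts on $E/I_HE=\{x\in\Z_p^S\mid\sum x_u=0\}$ by
$x\mapsto(\epsilon(c_v)x_v)_v$. It follows that the $\epsilon(c_v)$ are all equal to
one unit $c\in\Z_p^\times$.

Now define an endomorphism $\Phi$ of
$(E\otimes_\Lambda\Lambda_G)\oplus\bigoplus_{v\in S}\Lambda_{G/G_v^0}$ by
$$\Phi(x,y)=\Big(Px,\;\big(c_vy_v+\sum_{u\neq v,v'}\partial_v(d_{vu})\,\bar x_u\big)_v\Big).$$
It is triangular with invertible diagonal, so it is an automorphism. It multiplies
$\bar x_v-(1-[v])y_v$ by the unit $c_v$. Where all these expressions vanish we have
$\epsilon(x_u)=0$, and so $\Phi$ multiplies $\sum\deg(v)\epsilon(y_v)$ by $c$. Thus
$\Phi$ restricts to an automorphism of $Z_S(G)$. Since $\partial_v$ is
$\Lambda$-linear, $\Phi$ carries the columns of $A$ to those of $PA$, and these have
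the same span as the columns of $A'$. The formula for $\Phi$ does not depend on $G$,
which gives the compatibility.
\end{proof}

\subsection{The passage to all places}

Suppose that a matrix over $\Lambda_{\H}$ satisfies condition (a) of Definition
\ref{d:st}. Its \emph{$S$-block} is the image over $\Lambda_{\H_{k,S}}$ of the part with
$v,w\in S$. Over this ring a row $v\notin S$ has the entries $\delta_{vw}(1-[v])$.
So the matrix is a Stickelberger matrix if and only if, for every $S\supseteq\Sigma$,
its $S$-block is an $S$-matrix with determinant $\theta_{k,S}$.

To prove part (1) of the Main Theorem, fix $S$ and lift the matrix of Lemma
\ref{l:arith} to a matrix over $\Lambda_{\H}$ satisfying (a). This is possible because
the decomposition and inertia groups in $\H$ map onto those in $\H_{k,S}$. Let
$\Sigma\subseteq S'\subseteq S$. The image of $\theta_{k,S}$ in $\Lambda_{\H_{k,S'}}$ is
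$\theta_{k,S'}\prod_{v\in S\setminus S'}(1-[v])$. Expanding the determinant along the
rows in $S\setminus S'$ and cancelling this product, we see that the $S'$-block is an
$S'$-matrix with determinant $\theta_{k,S'}$. Thus any finitely many of the required
conditions can be satisfied together. They are closed conditions in the compact space
of matrices satisfying (a), so a Stickelberger matrix exists.

To prove part (2), let $A$ be any Stickelberger matrix. Let $K/k$ be a finite abelian
$p$-extension with group $G$, choose $S\supseteq\Sigma$ with $K\subset k^S$, and let
$A_S$ be the $S$-block of $A$. For $v\notin S$ the module $W_v(G)$ is free over
$\Lambda_G$ on $(1-[v],1)$, and the column $w$ has the component
$\delta_{vw}(1-[v],1)$ there. So $Z(G)$ is the direct sum of $Z_S(G)$ and the span of
the columns $w\notin S$, while the other columns lie in $Z_S(G)$. Hence
$C_A(G)=C_{A_S}(G)$, and the same holds for the quotients of $G$.

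By Lemmas \ref{l:arith} and \ref{l:unique}, there is a norm-compatible family of
isomorphisms $C_A(\Gal(F/k))\simeq\Cl_{F,p}$ for the intermediate fields $F$ of $K/k$.
Since class groups are finite, the set of such families is finite. As $K$ varies,
these non-empty finite sets have a non-empty projective limit. An element of the limit
gives compatible isomorphisms for all finite abelian $p$-extensions, and hence for all
abelian pro-$p$ extensions. The Main Theorem is proved. \qed

\section{The converse of the main conjecture}\label{s:conv}

\subsection{Proof of Theorem \ref{t:conv}}

By Section \ref{subs:nabla} and Theorem \ref{t:generic}, applied over $F$, the module
$\nabla$ satisfies (\ref{e:mc}). The last assertion of the theorem follows from
(\ref{e:nabla}). It remains to show that a module $M$ satisfying (\ref{e:mc}) is
isomorphic to $\nabla$.

If $|S(F)|=1$ for all $F$, then $\nabla=0$ and all the ideals (\ref{e:mc}) are the unit
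ideal. Then all $M_F$ vanish, and $M=0$. Otherwise Lemma \ref{l:local}(3) shows that
$|S(F)|$ is unbounded. Let $F/k$ be any finite Galois extension in $\Omega$ which has
$|S(F)|\geq3$ and contains the constant extension of degree $p^2$. Put
$G=\Gal(F/k)$. We shall show that $M_F\simeq\nabla_F$ as $\Z_p[G]$-modules. This
suffices, because the sets of such isomorphisms then form a projective system of
non-empty compact sets.

Write $\cH=\Gal(\Omega/F)$, $H=\H_{F,S}$, $\theta=\theta_{F,S}$ and
$R=\Lambda_H/(\theta)$.

\smallskip
\emph{Step 1: the structure over $\Lambda_H$.} By Nakayama's lemma
$M_{F^S}=\Lambda_H^m/\cR$ for some $m$, which we take minimal. By (\ref{e:mc}) and
Lemma \ref{l:lines}(2), the determinant of any $m$ vectors of $\cR$ is divisible by
$\theta$. On a $\Z_p$-extension where $\theta$ does not vanish, the images of these
determinants generate the same ideal as $\theta$. So there is a matrix $Y$ with columns
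in $\cR$ and $\det Y\sim\theta$. By Cramer's rule these columns generate $\cR$. Lemma
\ref{l:bruns} now gives a $\Lambda_H$-isomorphism $\alpha:M_{F^S}\to N_j$ for some
$j\in\{1,0,-1\}$, where
$$N_1=\nabla_{F^S},\qquad N_0=R,\qquad N_{-1}=\Hom_R(\nabla_{F^S},R).$$

\emph{Step 2: we have $j=1$.} The group $\cG$ acts on $H$ by conjugation, and
semilinearly on $M_{F^S}$ and $N_1$. It preserves the ideal $(\theta)=\Fitt_0(N_1)$, so
it also acts semilinearly on $N_0$ and $N_{-1}$. An element $h\in\cH$ acts on $N_j$ as
multiplication by $h^j$. By Lemma \ref{l:bruns}(1) there are unique $z_g\in R^\times$
with $\alpha(gx)=z_g\cdot g\alpha(x)$, and
$$z_{gg'}=z_g\cdot g(z_{g'})\quad(g,g'\in\cG),\qquad z_h=h^{1-j}\quad(h\in\cH).$$
By Lemma \ref{l:lines}(1) we have $\theta\in I_H^2$. So $\epsilon$ and $\ell$ are defined
on $R$, and $\lambda(z)=\epsilon(z)^{-1}\ell(z)$ is a $\cG$-equivariant homomorphism
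$R^\times\to H$. Let $\kappa:\cG\to\Z_p$ be the surjection given by the constant
$\Z_p$-extension of $k$. It induces a $\cG$-invariant homomorphism
$\kappa:H\to p^2\Z_p$. Then $g\mapsto\kappa(\lambda(z_g))$ is a homomorphism
$\cG\to p^2\Z_p$. It agrees with $(1-j)\kappa$ on the subgroup $\cH$ of finite index,
and therefore everywhere. So $p^2$ divides $1-j$, which forces $j=1$.

Consequently $z_g$ depends only on the image of $g$ in $G$, the map
$\eta(g)=\epsilon(z_g)$ is a character $G\to\Z_p^\times$, and $\alpha$ induces
\begin{equation}\label{e:twist}
M_F\simeq\nabla_F\otimes\eta .
\end{equation}

\emph{Step 3: $\eta$ is trivial on $G_w$ for every $w\in S(F)$.} Let $E$ be the fixed
field of $G_w$. Then $w$ is the only place of $F$ above $w|_E$, and so $|S(E)|\geq2$.
By Lemma \ref{l:local}(3) there is a $\Z_p$-extension $E_\infty/E$ in $\Omega$, with
group $\Gamma$, in which $w|_E$ is the only place of $S(E)$ that splits completely. We
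have $F\cap E_\infty=E$. So $F_\infty=FE_\infty$ has the group $G_w\times\Gamma$ over
$E$, and the decomposition group of $w|_E$ in it is $G_w$.

Let $\mathcal Q$ be the field of fractions of $\Lambda_\Gamma$. By (\ref{e:nabla}) and
the first part of Theorem \ref{t:klt}, only the places above $w$ contribute to
$\nabla_{F_\infty}\otimes\mathcal Q$. This space is thus a line on which $G_w$ acts
trivially. In particular neither $\nabla_{F_\infty}$ nor $\nabla_{E_\infty}$ is torsion,
and hence $\theta_{F_\infty/F,S}=\theta_{E_\infty/E,S}=0$. So the projection
$\Lambda_H\to\Lambda_\Gamma$ factors through $R$, and it is $G_w$-invariant. The images
of the $z_g$, $g\in G_w$, are therefore roots of unity in $\Lambda_\Gamma$, and so they
are the constants $\eta(g)$. This gives
$M_{F_\infty}\simeq\nabla_{F_\infty}\otimes\eta$ over $G_w\times\Gamma$. If $\eta$ were
non-trivial on $G_w$, then $M_{E_\infty}$ would be torsion. But its Fitting ideal is
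zero by (\ref{e:mc}).

\smallskip
\emph{Step 4: $\eta$ is trivial.} Suppose not. By (\ref{e:nabla}), (\ref{e:twist}) and
Step 3, the space $M_k\otimes\Q_p\simeq(\Q_p[S(F)]\otimes\eta)_G$ has dimension $|S|$.
Then $\Fitt_0(M_{k_\infty})\subset I_\Gamma^{|S|}$ for every $\Z_p$-extension
$k_\infty/k$ in $\Omega$ with group $\Gamma$. This contradicts (\ref{e:mc}) and Lemma
\ref{l:lines}(1). Hence $M_F\simeq\nabla_F$, and Theorem \ref{t:conv} is proved. \qed

\subsection{Class number formulae are not enough}\label{subs:sharp}

Let $|S|\geq3$ and let $\Omega$ be as in Theorem \ref{t:generic}, so that $n\geq2$. Apply
$\Hom_{\Lambda_{\cG}}(-,\Lambda_{\cG})$ to the minimal presentation of $\nabla$, and let
$M$ be the cokernel, made into a left module by $g\mapsto g^{-1}$. This duality commutes
with restriction to open subgroups. So for every finite $F/k$ in $\Omega$ the module
$M_{F^S}$ has a square presentation whose determinant is, up to a unit, the image
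$\theta_{F,S}^{\#}$ of $\theta_{F,S}$ under $h\mapsto h^{-1}$. At every character of
finite order the values of $\theta^{\#}_{F,S}$ and $\theta_{F,S}$ are conjugate over
$\Q_p$, and so they have the same absolute value.

Nevertheless $M\not\simeq\nabla$. An isomorphism would make the minimal presentation
matrices $(X^{\#})^t$ and $X$ equivalent. Applying $\ell$ and using genericity, we would
find $P,P'\in GL_n(\F_p)$ with $-C^t=PCP'$ for all $n\times n$ matrices $C$ over $\F_p$.
Taking $C=1$, we see that transposition would be an inner automorphism of the matrix
ring, which is impossible for $n\geq2$.

\begin{thebibliography}{ABBL}

\bibitem[ABBL]{abbl} B. Angl\`es, A. Bandini, F. Bars and I. Longhi, \emph{Iwasawa main
conjecture for the Carlitz cyclotomic extension and applications}, Math. Ann.
\textbf{376} (2020), 475--523.

\bibitem[BBL]{bbl} A. Bandini, F. Bars and I. Longhi, \emph{Characteristic ideals and
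Iwasawa theory}, New York J. Math. \textbf{20} (2014), 759--778.

\bibitem[BP]{bp} W. Bley and C. D. Popescu, \emph{Geometric main conjectures in function
fields}, arXiv:2209.02440.

\bibitem[BV]{bv} W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes in
Math. \textbf{1327}, Springer, 1988.

\bibitem[BL]{bl} R.-O. Buchweitz and G. J. Leuschke, \emph{Factoring the adjoint and
maximal Cohen--Macaulay modules over the generic determinant}, arXiv:math/0505315.

\bibitem[Bu]{bu} D. Burns, \emph{Congruences between derivatives of geometric
$L$-functions}, with an appendix by D. Burns, K. F. Lai and K.-S. Tan, Invent. Math.
\textbf{184} (2011), 221--256.

\bibitem[BKS]{bks} D. Burns, M. Kurihara and T. Sano, \emph{On zeta elements for
$\mathbb G_m$}, Doc. Math. \textbf{21} (2016), 555--626.

\bibitem[Cr]{cr} R. Crew, \emph{$L$-functions of $p$-adic characters and geometric
Iwasawa theory}, Invent. Math. \textbf{88} (1987), 395--403.

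\bibitem[GK]{gk} R. Gold and H. Kisilevsky, \emph{On geometric $\Z_p$-extensions of
function fields}, Manuscripta Math. \textbf{62} (1988), 145--161.

\bibitem[GP]{gp} C. Greither and C. D. Popescu, \emph{The Galois module structure of
$\ell$-adic realizations of Picard $1$-motives and applications}, Int. Math. Res. Not.
(2012), 986--1036.

\bibitem[Gr]{gr} B. H. Gross, \emph{On the values of abelian $L$-functions at $s=0$},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{35} (1988), 177--197.

\bibitem[Ki]{ki} H. Kisilevsky, \emph{Multiplicative independence in function fields},
J. Number Theory \textbf{44} (1993), 352--355.

\bibitem[KLT]{klt} K.-L. Kueh, K. F. Lai and K.-S. Tan, \emph{On Iwasawa theory over
function fields}, arXiv:math/0701060.

\bibitem[Ku1]{ku1} M. Kurihara, \emph{Iwasawa theory and Fitting ideals}, J. Reine Angew.
Math. \textbf{561} (2003), 39--86.

\bibitem[Ku2]{ku2} M. Kurihara, \emph{Refined Iwasawa theory and Kolyvagin systems of
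Gauss sum type}, Proc. London Math. Soc. \textbf{104} (2012), 728--769.

\bibitem[PY]{py} C. D. Popescu and W. Yin, \emph{A sum formula for higher Fitting ideals
and its arithmetic applications}, arXiv:2612.34549.

\bibitem[RW]{rw} J. Ritter and A. Weiss, \emph{A Tate sequence for global units},
Compositio Math. \textbf{102} (1996), 147--178.

\bibitem[Tn]{tn} K.-S. Tan, \emph{On the special values of abelian $L$-functions},
J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 305--319.

\bibitem[Ta]{ta} J. Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en
$s=0$}, Progr. Math. \textbf{47}, Birkh\"auser, 1984.

\bibitem[Wi]{wi} M. Witte, \emph{Noncommutative main conjectures of geometric Iwasawa
theory}, in: Noncommutative Iwasawa main conjectures over totally real fields, Springer
Proc. Math. Stat. \textbf{29}, 2013.

\end{thebibliography}

\end{document}
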